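\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\spc}{\mathrm{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Spaces of rational curves on Fano schemes of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study rational curves on the Fano scheme $F$ of $k$-planes in a complete intersection $X\subset\PP^n$. Write $-K_F=\OO(\iota)$. If $F$ is smooth of the expected dimension and $\iota\geq k+3$, we show that the free curves of each degree form a single family, as Geometric Manin's Conjecture predicts. This bound is sharp. If $X$ is general and $\iota$ exceeds an explicit term of lower order, we show that the whole space $\Mor_e(\PP^1,F)$ is an integral local complete intersection of the expected dimension for every $e$. For lines on a hypersurface of degree $d$ the condition is $n\geq\binom{d+1}{2}+O(d)$, while $F$ is Fano only when $n\geq\binom{d+1}{2}$.
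\end{abstract}

\section{Introduction}

Much of the geometry of a Fano variety is carried by its rational curves. Deformation theory predicts the dimension of the space of curves of each degree, and Batyrev's heuristic for Manin's Conjecture predicts that essentially one irreducible component should account for them. Do these predictions hold for a given variety? If there are other components, where do they come from? Complete answers are available for homogeneous spaces, for many varieties of small dimension, and for general hypersurfaces in nearly the whole Fano range.

A natural next class consists of the varieties of linear spaces on a complete intersection. These are of interest for two reasons. They are the basic examples of Fano varieties cut out by a vector bundle which is neither split nor ample. Moreover, a rational curve of $k$-planes sweeps out a rational scroll of dimension $k+1$, so their spaces of curves describe higher-dimensional rational subvarieties of the complete intersection, about which little is known.

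We work over $\CC$. Our main result is that the spaces of rational curves on the Fano scheme of a general complete intersection are irreducible of the expected dimension in every degree. For hypersurfaces of large degree, the range in which we prove this is asymptotically the entire Fano range.

\section{Previous work on Rational Curves and Scrolls}
\label{previous}

Let $X\subset\PP^n$ be a complete intersection of hypersurfaces of degrees $d_1,\dots,d_c\geq2$. Fix $k\geq 1$ and let $F=F_k(X)$ be the scheme of $k$-planes in $X$, with its Pl\"ucker embedding. Throughout, we put
\[ r=k+1,\qquad m=\sum_i\binom{d_i+k}{k+1},\qquad b=\sum_i\binom{d_i+k-1}{k},\qquad \iota=n+1-m. \]
The scheme $F$ is the zero locus of a section of $\bigoplus\Sym^{d_i}\sS^*$ on the Grassmannian, where $\sS$ is the tautological bundle of rank $r$. If $F$ is smooth of the expected dimension, then $-K_F=\OO_F(\iota)$. By Debarre--Manivel \cite[Th\'eor\`eme 2.1]{DM}, $F$ is nonempty and connected whenever its expected dimension and $n-2k-c$ are both positive, and it is then smooth of the expected dimension for general $X$. Both numbers are positive if $\iota\geq k+2$.

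Write $\Mor_e(\PP^1,F)$ for the scheme of degree $e$ maps. For $F$ smooth of the expected dimension, all of its components have dimension at least $\iota e+\dim F$. Geometric Manin's Conjecture, formulated by Lehmann--Tanimoto \cite{LT} following Batyrev, predicts that all components but one (in the absence of Brauer classes) are explained by accumulating subvarieties or covers. Lehmann--Riedl--Tanimoto \cite{LRT} show, for every smooth Fano variety, that the non-free components of large degree are explained in this way. Their theorem neither counts the free components nor decides whether the others exist. For Fano schemes we are left with the following.

\begin{question}
\label{question}
Suppose $F$ is a smooth Fano variety of the expected dimension. Do the free maps in $\Mor_e(\PP^1,F)$ lie in a single component? If $X$ is general, is this the only component?
\end{question}

The analogue for $k=0$, where $F=X$, has a long history. For a general hypersurface of degree $d$, the answer is yes when $d<\frac{n+1}{2}$ by Harris--Roth--Starr \cite{HRS}, and when $d\leq n-2$ by Riedl--Yang \cite{RY}. Beheshti--Kumar \cite{BK} treat general complete intersections with $\sum d_i$ up to about $\frac{2n}{3}$. Browning--Vishe \cite{BV} treat all smooth hypersurfaces with $n$ exponential in $d$.

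For $k\geq1$, the results we know of concern quadrics. If $X$ is a quadric, then $F$ is homogeneous and Kim--Pandharipande \cite{KP} applies. If $X$ is an intersection of two quadrics in $\PP^{2k+5}$, then $\iota=2$ and $F$ is a moduli space of rank two bundles on a curve \cite{DR}. Castravet \cite{Cas} found all the components in this case, and in general there are several. Particular families of ruled surfaces in hypersurfaces were constructed by Harris--Starr \cite{HS}. The circle method has also been applied to maps from higher-dimensional projective spaces to arbitrary smooth hypersurfaces, by Browning--Yamagishi \cite{BY} and Mishra \cite{Mis}, with $n$ growing with the degree of the map.

We prove two theorems. The first determines exactly how large $\iota$ must be to guarantee a single free component.

\begin{theorem}
\label{freeThm}
Suppose $F$ is smooth of the expected dimension and $\iota\geq k+3$. Then for every $e\geq1$, exactly one component of $\Mor_e(\PP^1,F)$ contains free maps, and the general fiber of the evaluation map $f\mapsto f(\infty)$ is irreducible. If instead $\iota=k+2$, at least two components contain free maps for every $e\geq2$.
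\end{theorem}

The second, which takes most of the work, rules out all other components.

\begin{theorem}
\label{mainThm}
Let $X$ be general, and suppose that
\begin{equation}
\label{hyp}
\iota\geq 50r^3(b+r^4).
\end{equation}
Then for every $e\geq1$, the scheme $\Mor_e(\PP^1,F)$ is an integral local complete intersection of dimension $\iota e+\dim F$. Moreover, every closed subvariety $Z\subset F$ satisfies
\[ \dim\Mor_e(\PP^1,Z)\leq\iota e+\dim Z. \]
\end{theorem}

Here one Zariski open set of complete intersections works for all $e$. For a hypersurface of degree $d$ we have $b/m=(k+1)/(d+k)$. So for fixed $k$, condition \eqref{hyp} reads $n+1\geq(1+O(1/d))m$, whereas $F$ is Fano only if $n+1>m$.

Generality cannot be dropped from Theorem \ref{mainThm}, however large $n$ is. Let $k=1$, and let $X$ be a smooth hypersurface of degree $d\geq3$ with a hyperplane section that is a cone, such as the Fermat hypersurface. The lines through the vertex form a degree $d$ hypersurface in $\PP^{n-2}$. It carries families of maps of dimension at least $(n-1-d)e$, and $n-1-d>\iota$.

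The arguments of \cite{HRS,BK,RY} proceed by proving that the evaluation map of the Kontsevich space is flat. Harris--Roth--Starr show that flatness up to a threshold degree implies flatness in all degrees. This route is closed for Fano schemes, where flatness can fail in degree one. To each $k$-plane $U$ in $X$ is attached a corank $h(U)$, which for $k=1$ is positive exactly at the non-free lines of $X$. The lines of $F$ through $U$ form a family of dimension at least $\iota-2+h(U)$. If $h(U)\geq2$ for even one $U$, then attaching $e$ of these lines to a contracted component gives a family of stable maps of dimension at least $(\iota+1)e-3$. The Kontsevich space then has components of excess dimension for large $e$.

We therefore work with based quasi-maps, which can be made to degenerate into exactly two pieces, both of large degree. This gives a threshold theorem, valid for any projective variety, which requires no hypothesis on the curves of lowest degree. To check it for $F$, we use a technique of Riedl--Yang \cite{RY}: one bounds inductively the codimension of the equations with too many curves through a point, letting the equations vary in order to enlarge the family of curves. In our case the enlarged family has small codimension among all curves in the Grassmannian, and this forces its general member to impose independent conditions on the equations.

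Section \ref{background} collects background, and Section \ref{freeSec} proves Theorem \ref{freeThm}. The threshold theorem is in Section \ref{thresholdSec}. In Section \ref{specialSec} we study the linear spaces responsible for the failure of flatness. We bound the curves of small degree in Section \ref{smallSec}, and prove Theorem \ref{mainThm} in Section \ref{mainSec}.

\section{Background for Rational Curves in Grassmannians}
\label{background}

Let $t$ be the affine coordinate on $\PP^1$. For a point $y$ of a projective scheme $Y$, let $\Mor_e(Y,y)$ be the scheme of degree $e$ maps $f:\PP^1\to Y$ with $f(\infty)=y$. We use the following facts for $Y$ smooth \cite[II.3]{Kol}. A map $f$ is \emph{free} if $f^*T_Y$ is globally generated. At a free map, the space of maps is smooth of dimension $-K_Y\cdot f+\dim Y$, and evaluation at $\infty$ is smooth. In a family of maps of finite type, every member passing through a general point of $Y$ is free.

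Write $\PP^n=\PP V$ with $N=\dim V=n+1$, and let $G$ be the Grassmannian of $r$-dimensional subspaces of $V$. Fix $U\in G$ and a splitting $V=U\oplus W$. Let $L_e$ be the locally closed subscheme of the Quot scheme consisting of subsheaves $S\subset V\otimes\OO_{\PP^1}$ of rank $r$ and degree $-e$ whose fiber at $\infty$ maps isomorphically to $U$. It contains $\Mor_e(G,U)$ as the open set of subbundles. Let $L_e^0\subset L_e$ be the locus where $S\subset U\otimes\OO$.

\begin{lemma}
\label{bundle}
The scheme $L^0_e$ is smooth and irreducible of dimension $re$, and $L_e$ is a vector bundle over $L_e^0$ with fiber $W\otimes H^0(S^*(-\infty))\cong W^e$. In particular, $\dim L_e=Ne$.
\end{lemma}
\begin{proof}
The scheme $L^0_e$ is open in the Quot scheme of length $e$ quotients of $U\otimes\OO$, which is smooth and irreducible of dimension $re$ \cite{Str}. A sheaf in $L_e$ projects isomorphically to a sheaf $S$ in $L_e^0$, and is the graph of an arbitrary homomorphism $S\to W\otimes\OO(-\infty)$. Since $S^*$ is globally generated of degree $e$, we have $h^0(S^*(-\infty))=e$ and $h^1(S^*(-\infty))=0$.
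\end{proof}

For $f\in\Mor_e(G,U)$ with $e\geq1$, the \emph{scroll} of $f$ is $T_f=\bigcup_t\PP f(t)\subset\PP V$. Its span is $\PP(U\oplus W_f)$, where $W_f\subset W$ is spanned by the $e$ vectors given by Lemma \ref{bundle}. The \emph{vertex} of $f$ is the subspace $P=\bigcap_tf(t)\subsetneq U$. We have $f^*\sS^*\cong(P^*\otimes\OO)\oplus E^+$ with $E^+$ ample.

The next lemma is an instance of Castelnuovo's method; see \cite{Har}. We write $\HF$ for the Hilbert function.

\begin{lemma}
\label{castelnuovo}
Suppose $\dim W_f=e-\delta$. Then $\HF_{T_f}(j)\geq(e-\delta)\binom{j+r-1}{r}$ for all $j\geq0$. If $2\delta<e$, then
\[ \HF_{T_f}(j)\geq e\binom{j+r-1}{r}-\delta\binom{j+r-2}{r-1}. \]
\end{lemma}
\begin{proof}
The hyperplane class has top self-intersection $e$ on $\PP(f^*\sS)$, so $T_f$ is irreducible of dimension $r$ and its degree divides $e$. A general linear section of codimension $r$ is a set $\Gamma$ of $\deg T_f$ points in linearly general position, spanning $\PP^{e-\delta-1}$. Thus $\HF_\Gamma(i)\geq e-\delta$ for $i\geq1$. If $2\delta<e$, then $\deg T_f>e/2$, so $\deg T_f=e\leq2(e-\delta-1)+1$. Hence $\HF_\Gamma(i)=e$ for $i\geq2$.

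The first difference of a Hilbert function is at least the Hilbert function of a general hyperplane section. Applying this $r$ times gives
\[ \HF_{T_f}(j)\geq\sum_{i=1}^j\binom{j-i+r-1}{r-1}\HF_\Gamma(i), \]
and both bounds follow.
\end{proof}

\section{The case of free curves}
\label{freeSec}

\begin{proof}[Proof of Theorem \ref{freeThm}]
Choose $U\in F$ general, so that all maps of degree at most $e$ through $U$ are free. The spaces $\bigoplus_iH^0((\Sym^{d_i}S^*)(-\infty))$ form a vector bundle of rank $me$ on $L_e$, and the equations of $X$ give a section of it. Let $L_e(X)$ be the zero scheme. Each of its components has dimension at least $\iota e$. The subbundles in $L_e(X)$ form the open subscheme $\Mor_e(F,U)$, which is smooth of dimension $\iota e$ at each of its points.

Suppose $\iota\geq k+3=r+2$. If $S\in L_e(X)$ is not a subbundle, its saturation lies in $\Mor_{e-j}(F,U)$ for some $j\geq1$. The subsheaves of colength $j$ in a bundle of rank $r$ form a family of dimension $rj$. So such $S$ form a set of dimension at most
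\[ \max_{j\geq1}\big(\iota(e-j)+rj\big)\leq\iota e-2. \]
Therefore $L_e(X)$ is a local complete intersection of dimension $\iota e$ which is regular in codimension one. By Serre's criterion it is normal.

It is also connected. Indeed, it contains the irreducible variety $L_e^0$. Given $S\in L_e(X)$, let $S_\lambda\in L_e(X)$ be its pullback under $t\mapsto t/\lambda$. Since $S$ is a subbundle near $\infty$ with fiber $U$ there, the limit of $S_\lambda$ in the Quot scheme as $\lambda\to0$ agrees with $U\otimes\OO$ away from $t=0$. So the limit lies in $L_e^0$.

Thus $L_e(X)$ is irreducible, and $\Mor_e(F,U)$ is nonempty and irreducible. The components of $\Mor_e(\PP^1,F)$ containing free maps are those which dominate $F$ under evaluation at $\infty$. Since $F$ is irreducible, there is exactly one.

Now suppose $\iota=k+2$. The $(k+1)$-planes $\PP\Pi$ with $\PP U\subset\PP\Pi\subset X$ form a scheme cut out by $m$ forms in $\PP(V/U)=\PP^m$, not all linear. Its product with $\PP U^*$ is the scheme of lines in $F$ through $U$, which is smooth of dimension $k$. So it is finite and reduced, and by B\'ezout's theorem it has at least two points. Each $\Pi$ gives a linear space $\PP\Pi^*\cong\PP^{k+1}$ in $F$, and $\dim\Mor_e(\PP\Pi^*,U)=\iota e$. Letting $U$ vary, we get a free component of $\Mor_e(\PP^1,F)$ all of whose scrolls are $(k+1)$-planes. For $e\geq2$, we can instead glue covers of two lines through $U$ which come from different $\Pi$. Smoothing gives a free map of degree $e$ whose scroll has larger span.
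\end{proof}

\section{A threshold theorem for quasi-maps}
\label{thresholdSec}

In this section $Y\subset\PP^\ell$ is any closed subset and $y\in Y$.

\begin{definition}
The space $Q_e(Y,y)$ of \emph{based quasi-maps} consists of the tuples $x=(x_0,\dots,x_\ell)$ of polynomials in $t$ of degree at most $e$, up to a common scalar, which satisfy the equations of $Y$ and whose vector of $t^e$-coefficients is nonzero and represents $y$.
\end{definition}

Removing the common factor of the $x_i$ gives
\begin{equation}
\label{strata}
\dim Q_e(Y,y)=\max_{0\leq j\leq e}\big(j+\dim\Mor_{e-j}(Y,y)\big).
\end{equation}
Suppose $x_0$ does not vanish at $y$, and use affine coordinates on $\{x_0\neq0\}$. A based quasi-map is then an expression $y+u/p$ taking values in $Y$, where $p$ is monic of degree $e$ and $u$ is a vector of polynomials of degree less than $e$. So $Q_e(Y,y)$ is closed in the affine space of pairs $(p,u)$. It is stable under
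\[ \lambda\cdot(p,u)=\big(\lambda^ep(t/\lambda),\lambda^eu(t/\lambda)\big), \]
an action of $\CC^*$ with positive weights. We call the fixed point $(t^e,0)$ the \emph{origin}. It lies on every component of $Q_e(Y,y)$.

The proof of the next lemma separates the poles of a rational function into two groups. This device is familiar from Segal \cite{Seg}, and from the factorization of based quasi-maps to flag varieties \cite{FM}. For an arbitrary target it gives an inequality.

\begin{lemma}
\label{gluing}
Let $0<j<e$ and $f\in\Mor_{e-j}(Y,y)$. The dimension of $Q_e(Y,y)$ at the point $t^jf$ is at most
\[ \dim Q_{e-j}(Y,y)+\dim Q_j(Y,f(0)). \]
\end{lemma}
\begin{proof}
Choose $x_0$ vanishing at neither $y$ nor $f(0)$, and write $f=y+v_0/q_0$. The polynomials $t^j$ and $q_0$ are coprime. So every quasi-map near $t^jf$ can be written uniquely as
\[ y+\frac vq+\frac up, \]
with $(q,v)$ a pair of degree $e-j$ near $(q_0,v_0)$, and $(p,u)$ a pair of degree $j$ near the origin. The coefficients of the two pairs are local analytic coordinates on the ambient affine space.

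Choose $\dim Q_{e-j}(Y,y)$ functions of $(q,v)$ which have $f$ as an isolated common zero on $Q_{e-j}(Y,y)$. Choose $\dim Q_j(Y,f(0))$ weighted homogeneous polynomials in $(p,u)$ whose only common zero on $Q_j(Y,f(0))$ is the origin. It suffices to show that $t^jf$ is an isolated common zero of all these functions on $Q_e(Y,y)$.

Suppose a sequence of other common zeros $(q_i,v_i,p_i,u_i)$ converges to it. If $(p_i,u_i)$ is the origin, then $(q_i,v_i)\in Q_{e-j}(Y,y)$, which for large $i$ forces $(q_i,v_i)=(q_0,v_0)$. So we may assume that $(p_i,u_i)$ is never the origin. There are then positive numbers $\lambda_i\to0$ such that $\lambda_i^{-1}\cdot(p_i,u_i)$ lies on the unit sphere about the origin. Passing to a subsequence, these pairs converge to a pair $(p,u)$ on the sphere, at which the chosen homogeneous polynomials vanish. For any $t$ with $p(t)\neq0$, we have
\[ y+\frac{v_i(\lambda_it)}{q_i(\lambda_it)}+\frac{u_i(\lambda_it)}{p_i(\lambda_it)}\longrightarrow f(0)+\frac{u(t)}{p(t)}. \]
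The left side lies in $Y$. Hence $(p,u)\in Q_j(Y,f(0))$, a contradiction.
\end{proof}

We can now prove the threshold theorem. When $e_1=1$, $\kappa=0$ and $Y^\circ=Y$, it is a variant of the threshold of Harris--Roth--Starr \cite{HRS}.

\begin{theorem}
\label{threshold}
Let $Y^\circ\subset Y$ be a subset, and let $e_1\geq1$, $\kappa\geq0$ and $\iota\geq\kappa+2$ be integers. Suppose that every $y\in Y^\circ$ has the following properties.
\begin{enumerate}
\item There are $\kappa$ hyperplanes through $y$ such that every irreducible curve in $Y$ which passes through $y$ and lies in all of them is contained in $Y^\circ$.
\item We have $\dim Q_e(Y,y)\leq\iota e$ whenever $\displaystyle e_1\leq e\leq e_1\,\frac{\dim Y+\iota}{\iota-\kappa-1}$.
\end{enumerate}
Then $\dim Q_e(Y,y)\leq\iota e$ for all $y\in Y^\circ$ and all $e\geq e_1$.
\end{theorem}
\begin{proof}
We use induction on $e$. Let $e$ lie above the range in condition 2, and suppose that $B$ is a component of $Q_e(Y,y)$ with $\dim B>\iota e$. Choose coordinates so that $y=[1:0:\dots:0]$ and $x_0,\dots,x_{\dim Y}$ have no common zero on $Y$. Let $B'\subset B$ be the locus where
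\begin{itemize}
\item $x_0=t^e$,
\item the $\kappa$ linear forms from condition 1 vanish on $x$, and
\item $t^{e_1}$ divides $x_1,\dots,x_{\dim Y}$.
\end{itemize}
These are $e+\kappa e+e_1\dim Y$ equations, all satisfied at the origin. So
\[ \dim B'>(\iota-\kappa-1)e-e_1\dim Y>\iota e_1. \]

Since $x_0=t^e$, every point of $B'$ has the form $t^jf$ with $f\in\Mor_{e-j}(Y,y)$. One of $x_0,\dots,x_{\dim Y}$ is nonzero at $f(0)$, so $j\geq e_1$. The points with $e-j\leq e_1$ lie in $t^{e-e_1}Q_{e_1}(Y,y)$, which has dimension at most $\iota e_1$. Hence $B'$ contains a point $t^jf$ with $j\geq e_1$ and $e-j>e_1$. By condition 1, $f(0)\in Y^\circ$. Lemma \ref{gluing} and the induction hypothesis now give $\dim B\leq\iota(e-j)+\iota j$, a contradiction.
\end{proof}

\section{Special subspaces}
\label{specialSec}

From now on we assume \eqref{hyp}, and we put $\nu=rb$. Let $\phi=(\phi_1,\dots,\phi_c)$ be the equations of $X$. The excess curves on $F$ come from scrolls which are cones, and this section introduces the invariants that count them.

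We identify $\Sym^dV$ with the dual of $\Sym^dV^*$ in such a way that multiplication by $\xi\in V^*$ is adjoint to the derivative $\partial_\xi$. For a subspace $P\subset V$ put $\Sigma(P)=\bigoplus_i\Sym^{d_i-1}P$, and define
\[ D:\Sigma(V)\to V^*,\qquad D(\lambda)(v)=\sum_i\langle\lambda_i,\partial_v\phi_i\rangle. \]

\begin{definition}
Let $P\subset V$ be a subspace of dimension at most $r$ on which $\phi$ vanishes. Put $H(P)=\Sigma(P)\cap\ker D$ and $h(P)=\dim H(P)$. We call $P$ \emph{special} if $h(P)\geq\dim P$. Let $R\subset X$ be the union of the spaces $\PP P$ with $P$ special.
\end{definition}

Being special is a closed condition, and the zero subspace is special.

\begin{lemma}
\label{specialLemma}
If $X$ is general, then $h(P)\leq\dim P$ for every such $P$, and $\dim R<\nu$. Every $U\in F$ has a special subspace $U^{\spc}$ which contains all the special subspaces of $U$.
\end{lemma}
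\begin{proof}
Fix $P$ of dimension $a\geq1$. As $\phi$ runs over the tuples vanishing on $P$, the map $D:\Sigma(P)\to(V/P)^*$ depends linearly on $\phi$ and runs over all linear maps. Since $\dim\Sigma(P)\leq b$, the condition $h(P)\geq h$ has codimension at least $h(N-a-b+h)$. So for general $\phi$, the subspaces $P$ with $h(P)\geq h$ form a set of dimension at most
\[ a(N-a)-h(N-a-b+h). \]
For $h=a+1$ this is at most $(r+1)b-N<0$. For $h=a$ it is $a(b-a)$, so the special subspaces of dimension $a$ sweep out a set of dimension at most $ab-1$.

If $P$ and $P'$ are special subspaces of $U$, then $H(P)\cap H(P')=H(P\cap P')$. Therefore
\[ h(P+P')\geq h(P)+h(P')-h(P\cap P')\geq\dim(P+P'), \]
and $P+P'$ is special.
\end{proof}

Let $P\subset U$, where $U\in G$ is a subspace on which $\phi$ vanishes. Let $V_P\supset U$ be the common kernel of the linear forms in $D(\Sigma(P))$. Thus $\PP V_P$ is the intersection of the tangent spaces to $X$ along $\PP P$, and
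\begin{equation}
\label{dimVP}
\dim V_P=N-\dim\Sigma(P)+h(P).
\end{equation}
Let $P^\perp\subset U^*$ be the annihilator of $P$, and let $K_{P,U}\subset\bigoplus_i\Sym^{d_i}U^*$ consist of the tuples vanishing to order two along $P$. Define
\[ \theta:P^\perp\otimes(V_P/U)\to K_{P,U},\qquad\theta(\xi\otimes v)=(\xi\cdot\partial_v\phi_i|_U)_i. \]
The source is a subspace of $T_UG$, and $\theta$ is the derivative of the equations of $F$ on it. We write $g(P,U)$ for the dimension of the cokernel of $\theta$.

\begin{lemma}
\label{gLemma}
If $X$ is general and $P\subset U\in F$, then $g(P,U)\leq r(r-\dim P)$. Moreover, $g(U^{\spc},U)=0$.
\end{lemma}
\begin{proof}
A functional on $K_{P,U}$ is represented by an element $\mu\in\bigoplus_i\Sym^{d_i}U$, well defined modulo $U\cdot\Sigma(P)$. The functional is zero exactly when $\partial_\xi\mu\in\Sigma(P)$ for all $\xi\in P^\perp$. If it kills the image of $\theta$, then $D(\partial_\xi\mu)$ vanishes on $V_P$, so $\partial_\xi\mu\in H(U)+\Sigma(P)$ for all $\xi\in P^\perp$. This embeds the dual of the cokernel in $\Hom(P^\perp,H(U)/H(P))$. Since $h(U)\leq r$, the first claim follows.

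Now suppose that a nonzero functional kills the image of $\theta$. After changing $\mu$ by an element of $U\cdot\Sigma(P)$, we may assume $\partial_\xi\mu\in H(U)$ for all $\xi\in P^\perp$. Define $P\subsetneq P'\subset U$ by
\[ P'^\perp=\{\xi\in P^\perp\mid\partial_\xi\mu\in\Sigma(P)\}. \]
For $\xi\in P^\perp$ and $\xi'\in P'^\perp$ we have $\partial_{\xi'}\partial_\xi\mu=\partial_\xi\partial_{\xi'}\mu=0$, so $\partial_\xi\mu\in H(P')$. Thus $\xi\mapsto\partial_\xi\mu$ embeds $P^\perp/P'^\perp$ in $H(P')/H(P)$. It follows that if $P$ is special, so is $P'$. This is impossible for $P=U^{\spc}$.
\end{proof}

\section{The case of small degree}
\label{smallSec}

Put $e_2=2r^3N/\iota$ and $J=(r+1)N$. In this section $1\leq e\leq e_2$. We begin by recording the numerical consequences of \eqref{hyp}.

The $i$th term $b_i$ of $b$ is at least $\max\{d_i,r\}$, and the $i$th term of $m$ is $(d_i+k)b_i/r$. So $rm\leq2b^2$, and \eqref{hyp} gives
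\[ \iota^2\geq50r^7\iota+2500r^6b^2\geq50r^7N. \]
Hence $e\leq\iota/(25r^4)$ and $e^2\leq2N/(25r)$. We also have $be\leq N/25$ and $r\leq b\leq\nu\leq\iota/200$. Since $J\leq\frac32rN$ and $\binom{r+2}{2}\leq\frac32r^2$, we obtain
\begin{equation}
\label{numbers}
J\binom{r+2}{2}e<\frac{\iota^3}{48},\qquad 4be+\nu<\frac N5,\qquad Je^2<\frac{N^2}{8}.
\end{equation}

Fix $V=U\oplus W$, and let $I\subset\bigoplus_i\Sym^{d_i}V^*$ be the space of tuples vanishing to order two along $\PP U$. The following lemma says that the general scroll of a large family imposes conditions on $I$ which are independent of those imposed by $J$ given scrolls.

\begin{lemma}
\label{independence}
Let $f_1,\dots,f_s\in\Mor_e(G,U)$ with $s\leq J$, and let $I'\subset I$ be the subspace vanishing on $T_{f_1},\dots,T_{f_s}$. Let $M\subset\Mor_e(G,U)$ be an irreducible locally closed subset, let $f\in M$ be general, and let $\rho$ be the number of conditions imposed by $T_f$ on $I'$. Suppose that
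\[ \dim M-\rho>(\iota-r)e-\nu. \]
Then $M$ has codimension less than $N/5$, we have $\dim W_f=e$, and $I'$ and $I$ have the same restriction to $U\oplus W_f$.
\end{lemma}
\begin{proof}
We first find a cubic in $\Sym^3W^*$ which vanishes on every $T_{f_j}$ but not on $T_f$. Let $T$ be the closure of the union of the scrolls of $M$, and let $z=\dim T$. A general linear projection $T\to\PP^z$ is finite. It sends $k$-planes to $k$-planes, with finitely many over each one. So $M$ maps with finite fibers to a space of based degree $e$ maps to the Grassmannian of $k$-planes in $\PP^z$, and $\dim M\leq(z+1)e$ by Lemma \ref{bundle}. This gives $z\geq\iota-r-\nu$.

The projection of $T$ to $\PP W$ therefore has dimension $z'\geq z-r\geq\iota/2$. It admits a finite linear projection onto $\PP^{z'}$, so it imposes at least $\binom{z'+3}{3}>\iota^3/48$ conditions on $\Sym^3W^*$. Each $T_{f_j}$ imposes at most $h^0((\Sym^3f_j^*\sS^*)(-\infty))=\binom{r+2}{2}e$ conditions. By \eqref{numbers}, some cubic vanishes on all the $T_{f_j}$ but not on $T$, and hence not on $T_f$.

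Next we bound the codimension $\gamma$ of $M$. Tuples of multiples of the cubic lie in $I'$, and $T_f$ is irreducible, so
\[ \rho\geq\sum_{d_i\geq3}\HF_{T_f}(d_i-3). \]
The $i$th term of $m$ is $\binom{d_i+r-1}{r}=\sum_{j=1}^{d_i}\binom{j+r-2}{r-1}$, and each summand is at most $b_i$. Thus $\sum_{d_i\geq3}\binom{d_i+r-4}{r}$ lies between $m-3b$ and $m$. Writing $\dim W_f=e-\delta$, we get $\rho\geq e(m-3b)-\delta m$ from Lemma \ref{castelnuovo}. By Lemma \ref{bundle} and the formula for the codimension of a rank locus, together with our hypothesis,
\[ \delta(N-r-e)\leq\gamma<(m+r)e+\nu-\rho. \]
Combining these gives $\delta(\iota-r-e)<4be+\nu\leq3rbe$. Since $\iota-r-e\geq\iota/2>6rb$, we have $2\delta<e$. The second bound of Lemma \ref{castelnuovo} now applies and gives $\rho\geq e(m-3b)-\delta b$. Therefore
\[ \delta(N-r-e)\leq\gamma<4be+\nu+\delta b<\frac N5+\delta b. \]
As $N-r-e-b>N/5$, this forces $\delta=0$ and $\gamma<N/5$.

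Finally, let $\Lambda=\sum_j\Sym^2W_{f_j}\subset\Sym^2W$. By \eqref{numbers}, $\dim\Lambda<N^2/8$. We claim that $\Lambda\cap\Sym^2W_f=0$. Granting this, every quadratic form on $W_f$ extends to a quadratic form on $W$ which vanishes on every $W_{f_j}$. Since the square of the ideal of $\PP U$ is generated by $\Sym^2W^*$, the last assertion follows.

Suppose the claim fails for general $f\in M$. Then some fiber $W^e$ of $L_e\to L^0_e$ contains a set of codimension at most $\gamma$ on which it fails. At each point $(w_1,\dots,w_e)$ of this set, $\sum c_{ij}w_iw_j\in\Lambda$ for some nonzero symmetric matrix $(c_{ij})$. So there is one such matrix which works on an irreducible subvariety $C\subset W^e$ of codimension at most $\gamma+e^2$.

Choose a basis of $W$. After omitting at most $\gamma+e^2$ of the resulting coordinates on $W^e$, the others are algebraically independent on $C$. Let $W'$ be the quotient of $W$ by the basis vectors corresponding to the omitted coordinates. Then $C$ dominates $(W')^e$, and
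\[ \dim W'\geq N-r-\frac N5-\frac N{25}>\frac N2. \]
The image of $\Lambda$ in $\Sym^2W'$ contains $\sum c_{ij}w_iw_j$ for all $w_1,\dots,w_e\in W'$. Taking the $w_i$ proportional, we see that it contains all squares. So $\dim\Lambda\geq\dim\Sym^2W'>N^2/8$, a contradiction.
\end{proof}

We now let the equations vary. We show that those with too many curves through $U$ have codimension at least $J$, which is more than the number of parameters needed to choose $U$.

\begin{proposition}
\label{smallDegree}
Let $X$ be general. For every $U\in F$ and $1\leq e\leq e_2$, the following hold.
\begin{enumerate}
\item For every $q\in\PP V\setminus\PP U$, the maps $f\in\Mor_e(F,U)$ with $q\in T_f$ form a set of dimension at most $\iota e-\nu$.
\item For every $P\subsetneq U$, the maps $f\in\Mor_e(F,U)$ with vertex $P$ form a set of dimension at most $(\iota-\dim P+h(P))e+g(P,U)$.
\end{enumerate}
\end{proposition}
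\begin{proof}
We treat the two statements together. Fix $e$ and $U\in G$, and fix $q$ or $P$. Fix also a coset $\cC$ of $I$ in the space of tuples vanishing on $U$. Note that $V_P$, $\theta$, $h(P)$ and $g(P,U)$ are the same for all $\phi\in\cC$. Let $\beta$ be the asserted bound. In both cases $\beta\geq(\iota-r)e-\nu$.

We define a constructible set $\aA\subset\Mor_e(G,U)$. In case 1 it consists of the maps with $q\in T_f$. In case 2 it consists of the maps with vertex $P$ such that $T_f\subset\PP V_P$ and the derivative of $f$ at $\infty$ lies in $\ker\theta$. These last two conditions are automatic for a map with vertex $P$ whose scroll lies in $X$. So for $\phi\in\cC$, the set we must bound is
\[ \aA_\phi=\{f\in\aA\mid\phi\text{ vanishes on }T_f\}. \]

We first claim that for all $f_1,\dots,f_s$ with $s\leq J$ and every irreducible locally closed $M\subset\aA$, we have
\begin{equation}
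\label{claim}
\dim M-\rho\leq\beta,
\end{equation}
where $\rho$ is as in Lemma \ref{independence}. Suppose not, so that the conclusions of that lemma hold. In case 1, the space $W_f$ contains a fixed nonzero vector for every $f\in\aA$. By Lemma \ref{bundle}, $\aA$ has codimension at least $N-r-e>N/5$, a contradiction.

In case 2, put $a=\dim P$ and $\sigma=\dim\Sigma(P)$. The maps with vertex $P$ and scroll in $\PP V_P$ are the based maps to the Grassmannian $G'$ of $(r-a)$-dimensional subspaces of $V_P/P$ for which the dual tautological bundle pulls back to an ample bundle $E^+$. For such a map $f^*T_{G'}$ is a quotient of a sum of copies of $E^+$, so $H^1(f^*T_{G'}(-2))=0$. Taking the derivative at $\infty$ is therefore a smooth map, and
\[ \dim\aA\leq(\dim V_P-a)e-\rk\theta. \]

Now let $f\in M$ be general and put $E=f^*\sS^*=(P^*\otimes\OO)\oplus E^+$. Since $\dim W_f=e$, the maps $W^*\to H^0(E^+(-\infty))$ and $V^*\to H^0(E)$ are surjective. Multiplication of sections of globally generated bundles on $\PP^1$ is surjective as well. So the pullback of $I$ to $\PP(f^*\sS)$, and hence that of $I'$, is all of $H^0(\mathcal E(-2\infty))$, where
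\[ \mathcal E=\bigoplus_i\bigoplus_{j\geq2}\Sym^{d_i-j}P^*\otimes\Sym^jE^+. \]
This bundle is ample, of degree $(m-\sigma)e$ and rank $\dim K_{P,U}$. Thus $\rho=(m-\sigma)e-\dim K_{P,U}$. Using \eqref{dimVP}, we find
\[ \dim M-\rho\leq(N-\sigma+h(P)-a)e-(m-\sigma)e+\dim K_{P,U}-\rk\theta=\beta. \]
This contradiction proves \eqref{claim}.

Let $\BB\subset\cC$ be the constructible set of $\phi$ with $\dim\aA_\phi>\beta$. For $0\leq s\leq J$ and any $f_1,\dots,f_s\in\aA$, let $\cC'\subset\cC$ be the affine subspace of tuples vanishing on $T_{f_1},\dots,T_{f_s}$. We show by descending induction on $s$ that $\BB\cap\cC'$ is empty or has codimension at least $J-s$ in $\cC'$. For $s=J$ there is nothing to prove. For $s<J$ and $\BB\cap\cC'$ nonempty, consider
\[ \mathcal I=\{(f,\phi)\mid\phi\in\BB\cap\cC',\ f\in\aA_\phi\}. \]
By the definition of $\BB$, we have $\dim\mathcal I\geq\dim(\BB\cap\cC')+\beta+1$. Choose an irreducible locally closed subset of $\mathcal I$ of maximal dimension, and let $M$ be a dense locally closed subset of its image in $\aA$. For general $f\in M$, the tuples in $\cC'$ vanishing on $T_f$ form an affine subspace of codimension $\rho$. Applying the induction hypothesis to $f_1,\dots,f_s,f$ gives
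\[ \dim\mathcal I\leq\dim M+\dim\cC'-\rho-(J-s-1). \]
By \eqref{claim}, these two inequalities yield $\dim(\BB\cap\cC')\leq\dim\cC'-(J-s)$, as required.

Taking $s=0$, we see that $\BB$ has codimension at least $J$ in $\cC$. This holds for every coset $\cC$. The pairs $(U,q)$ and $(U,P)$ move in families of dimension less than $J$, and there are finitely many values of $e$. So a general $\phi$ satisfies all of the asserted bounds.
\end{proof}

\section{Proof of Main Result}
\label{mainSec}

Let $X$ be general, in the sense that $F$ is smooth of the expected dimension and the conclusions of Lemma \ref{specialLemma} and Proposition \ref{smallDegree} hold. We apply the threshold theorem separately to each of the closed sets
\[ F^{(a)}=\{U\in F\mid\dim U^{\spc}\geq a\},\qquad 0\leq a\leq r. \]

\begin{proposition}
\label{largeDegree}
If $U\in F$ and $a=\dim U^{\spc}$, then $\dim Q_e(F^{(a)},U)\leq\iota e$ for all $e\geq r^2$.
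\end{proposition}
\begin{proof}
We check the conditions of Theorem \ref{threshold} for $Y=F^{(a)}$ in its Pl\"ucker embedding, with
\[ Y^\circ=\{U\in F\mid\dim U^{\spc}=a\},\qquad e_1=r^2,\qquad\kappa=r\nu. \]
Let $U\in Y^\circ$. We will use the following observation twice. If $U'\in Y$ and $\PP U'\cap R\subset\PP U$, then $(U')^{\spc}$ is a special subspace of $U$ of dimension at least $a$. It therefore equals $U^{\spc}$.

We start with condition 1. Since $\dim R<\nu$, a general subspace $V'\supset U$ of codimension $\nu$ satisfies $\PP V'\cap R\subset\PP U$. On the chart $\Hom(U,W)$ of $G$, the condition $U'\subset V'$ is given by $r\nu$ linear equations in the matrix entries, and these entries are ratios of Pl\"ucker coordinates. We get $r\nu$ hyperplanes through $U$ such that any irreducible curve in $G$ through $U$ lying in all of them consists of subspaces of $V'$. By the observation, such a curve in $Y$ lies in $Y^\circ$.

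For condition 2, note that $\dim Y+\iota\leq(r+1)N$ and $\iota-\kappa-1\geq\frac34\iota$. So the degrees in question are at most $\frac43r^2(r+1)N/\iota\leq e_2$. Let $1\leq e\leq e_2$ and $f\in\Mor_e(Y,U)$. By the observation, either $T_f$ meets $R\setminus\PP U$, or the vertex $P$ of $f$ contains $U^{\spc}$. Proposition \ref{smallDegree} and Lemma \ref{gLemma} bound each possibility.
\begin{itemize}
\item The maps whose scroll meets $R\setminus\PP U$ form a set of dimension at most $\iota e-\nu+\dim R<\iota e$.
\item If $P=U^{\spc}$, then $h(P)=\dim P$ and $g(P,U)=0$. These maps form a set of dimension at most $\iota e$.
\item If $P\supsetneq U^{\spc}$ has dimension $p$, then $P$ is not special, so $h(P)\leq p-1$. Letting $P$ vary in $U$, these maps form a set of dimension at most
\[ (\iota-1)e+r(r-p)+p(r-p)\leq(\iota-1)e+r^2. \]
\end{itemize}
Thus $\dim\Mor_e(Y,U)$ is at most $\iota e+r^2$ for $0\leq e\leq e_2$, and at most $\iota e$ for $r^2\leq e\leq e_2$. For $j\geq1$ we have $j+\iota(e-j)+r^2\leq\iota e$. Condition 2 now follows from \eqref{strata}.
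\end{proof}

It remains to pass from large degrees to all degrees, which we do by taking multiple covers.

\begin{proof}[Proof of Theorem \ref{mainThm}]
We first prove the inequality for subvarieties. Let $M$ be a component of $\Mor_e(\PP^1,Z)$. We may replace $Z$ by the closure of the locus swept out by $M$. Since $M$ is stable under reparameterization, evaluation at $\infty$ then maps $M$ dominantly to $Z$.

Let $\widetilde Z\to Z$ be a resolution. Choose $f\in M$ general, and put $U=f(\infty)$ and $a=\dim U^{\spc}$. Then $U$ is a general point of $Z$, so $Z\subset F^{(a)}$ and the resolution is an isomorphism over $U$. The map $f$ lifts to a free map $\tilde f:\PP^1\to\widetilde Z$. Writing $\alpha=-K_{\widetilde Z}\cdot\tilde f$, we get
\[ \dim M\leq\alpha+\dim Z. \]
The composition of $\tilde f$ with $t\mapsto t^{r^2}$ is also free. Its deformations fixing the image of $\infty$ form a family of dimension $r^2\alpha$, which maps injectively to $\Mor_{r^2e}(F^{(a)},U)$. Proposition \ref{largeDegree} gives $r^2\alpha\leq r^2\iota e$. Hence $\dim M\leq\iota e+\dim Z$.

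Every component of $\Mor_e(\PP^1,F)$ has dimension at least $\iota e+\dim F$. By the inequality just proved, it has exactly this dimension and sweeps out $F$, so it contains free maps. By Theorem \ref{freeThm} there is only one such component.

Finally, $\Mor_e(\PP^1,F)$ is the zero scheme in the smooth variety $\Mor_e(\PP^1,G)$ of a section of the bundle with fibers $\bigoplus_iH^0(\Sym^{d_i}f^*\sS^*)$. We have shown that its codimension equals the rank of this bundle, so it is a local complete intersection. It is smooth at the free maps, and is therefore reduced.
\end{proof}

\section{Conclusion}

The first part of Question \ref{question} has a positive answer for $\iota\geq k+3$ and a negative answer for $\iota=k+2$. We have answered the second part under hypothesis \eqref{hyp}, whose constants we have not tried to optimize. We do not know whether Theorem \ref{mainThm} holds for all $\iota\geq k+3$. The term $b$ enters our argument through the loss in Lemma \ref{independence} and through the dimension of $R$, and removing it would seem to require a new idea. For $1\leq\iota\leq k+2$, the examples of Section \ref{freeSec} and of Castravet \cite{Cas} suggest that the right problem is to classify the additional components.

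\end{document}
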